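\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cq}{c_2^{(q)}}
\newcommand{\glue}{\mathbin{\#}}

\title[Primes are not enough]{Primes are not enough: counterexamples to the prime power conjecture for the $c_2$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $c_2$-invariant of a Feynman graph is a sequence of residues indexed by prime powers, but it is nearly always studied at primes alone. Schnetz conjectured that nothing is lost in this way: two graphs whose $c_2$-invariants agree at every prime should agree at every prime power.

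We disprove this conjecture, already for primitive divergent graphs. We construct two such graphs, with 10 and 15 loops, which agree at every prime and differ at $q=8$, and a second pair which differs at $q=9$. The proof needs no computer. It rests on a family of graphs whose $c_2$-invariant, over every finite field, counts the points on an intersection of two quadrics. Our examples have vertices of valence above four, so the restriction of the conjecture to $\phi^4$-theory remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{What the primes can see}

A primitive divergent Feynman graph has a period, a real number which records its contribution to the running of the coupling. Periods are hard to compute, and much of what we know about them comes from arithmetic. The integrand is built from the Kirchhoff polynomial of the graph, and one can count the zeros of this polynomial over a finite field $\F_q$. The \textbf{$c_2$-invariant}, introduced by Schnetz \cite{Sch11} and developed by Brown and Schnetz \cite{BS12}, keeps one residue modulo $q$ from each count. It is expected to depend only on the period.

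Although $q$ may be any prime power, primes have a special place in the subject. At a prime $p$, the Chevalley--Warning theorem turns the point count into a coefficient of a polynomial, and hence into an enumeration of spanning trees and forests. Hu used this in her thesis \cite{Hu}, and with Yeats in \cite{HY}, to prove the completion conjecture at $p=2$. Panzer and Yeats \cite{PY} then proved it at all primes. The large tables of $c_2$-invariants in \cite{BS13,Sch21} are also organized by primes.

The justification for this restriction is the \textbf{prime power conjecture} of Schnetz \cite[Conjecture 2]{Sch21}, which Hu invokes for exactly that purpose. It says that the values at all primes determine the values at all prime powers. If true, it would extend any identity between $c_2$-invariants from primes to prime powers for free.

The strongest evidence is due to Esipova and Yeats \cite{EY}, who proved the conjecture modulo $p$ in place of modulo $q=p^s$. They also noted that the value at $2$ alone does not determine the value at $8$, while still expecting the conjecture itself to hold. Brown and Panzer have announced an extension of the coefficient method to prime powers \cite{Pa}.

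We show that the conjecture is false. The reason is supersingularity. Suppose that the $c_2$-invariant of a graph is minus the trace of Frobenius of an elliptic curve which is supersingular at $p$. Then it vanishes at $p$ but not at all powers of $p$. Now modify the graph so that its $c_2$-invariant becomes zero in characteristic $p$ and stays the same in every other characteristic. No prime can detect the change, but some power of $p$ does. Our work is to carry out both steps with actual graphs, keeping control over every finite field.

\subsection{Overview and organization}

Section~\ref{S:background} gives the definitions and the results that we cite. In Section~\ref{S:null} we rewrite the $c_2$-invariant as a count of configurations of points in $\F_q^4$. In Section~\ref{S:hubs} we introduce graphs built on four or five hub vertices and compute their $c_2$-invariants in Theorem~\ref{thm:pencil}. Section~\ref{S:glue} shows how to multiply $c_2$-invariants by gluing graphs. We put these pieces together in Section~\ref{S:examples}, where the main result is Theorem~\ref{thm:main}, and we end with open questions in Section~\ref{S:conclusion}.

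\section{Background on the $c_2$-invariant}\label{S:background}

\subsection{Graphs and point counts}

Graphs are simple, and connected unless obtained as subgraphs. The loop order of a connected graph is $\ell(G)=|E|-|V|+1$. We call $G$ \textbf{log-divergent} if $|E|=2\ell(G)$, or equivalently $|E|=2|V|-2$. It is \textbf{primitive divergent} if moreover every non-empty proper subgraph has more than twice as many edges as independent cycles. These are the graphs whose period converges \cite{BEK}. The graphs of $\phi^4$-theory are those with all valences at most four.

The Kirchhoff polynomial is $\Psi_G=\sum_T\prod_{e\notin T}\alpha_e$, summed over spanning trees. Let $[P]_q$ be the number of zeros of a polynomial $P$ over $\F_q$.

\begin{definition}[\cite{Sch11}]
If $G$ has at least three vertices, then $q^2$ divides $[\Psi_G]_q$, and
\[ \cq(G)\equiv [\Psi_G]_q/q^2 \pmod q. \]
\end{definition}

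\begin{conjecture}[Conjecture 2 of \cite{Sch21}; see also \cite{Hu,EY}]\label{conj}
Let $G$ and $G'$ be graphs with $c_2^{(p)}(G)\equiv c_2^{(p)}(G')\pmod p$ for all primes $p$. Then $\cq(G)\equiv\cq(G')\pmod q$ for all prime powers $q$.
\end{conjecture}

From now on $q$ is an arbitrary prime power, even or odd, and $\F=\F_q$. Congruences are modulo $q$ unless we say otherwise.

\subsection{Two tools}

The first tool is the third step of denominator reduction, taken at a 3-valent vertex.

\begin{theorem}[Corollary 28 and Theorem 29 of \cite{BS12}, in the form of \cite{Hu}]\label{thm:BS}
Let $G$ be log-divergent, let $u$ be a 3-valent vertex with neighbours $u_1,u_2,u_3$, and let $H=G-u$. Then
\[ \cq(G)\equiv-[\Psi_H\Phi_H]_q. \]
Here $\Phi_H=\sum_F\prod_{e\notin F}\alpha_e$ is summed over the spanning forests of $H$ with two trees, one containing $u_1,u_2$ and the other containing $u_3$.
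\end{theorem}

Equivalently, $\cq(G)$ is congruent to the number of points at which $\Psi_H\Phi_H$ does \emph{not} vanish.

\begin{example}\label{ex:K4}
For $G=K_4$ we have $\Psi_H\Phi_H=(\alpha_1+\alpha_2+\alpha_3)\alpha_1\alpha_2$. Thus $\cq(K_4)\equiv(q-1)^3\equiv-1$.
\end{example}

The second tool is the refinement of the Chevalley--Warning theorem from $p$ to $q$.

\begin{theorem}[Ax \cite{Ax}, Katz \cite{Katz}]\label{thm:Ax}
Let $P_1,\dots,P_s$ be polynomials over $\F$ in $n$ variables, with $\deg P_i\le d_i$. If $\sum d_i<n$, then their number of common zeros is divisible by $q$.
\end{theorem}

\begin{lemma}\label{lem:lead}
If instead $\sum d_i=n$, then the number of common zeros modulo $q$ is unchanged when each $P_i$ is replaced by its homogeneous part of degree $d_i$.
\end{lemma}

\begin{proof}
Let $m$ and $m_0$ be the two numbers. Homogenize each $P_i$ to degree $d_i$ with one new variable. The new system has $(q-1)m+m_0$ zeros, and Theorem~\ref{thm:Ax} applies to it.
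\end{proof}

\section{Counting null configurations}\label{S:null}

We now move from variables on edges to variables on vertices. Versions of the $c_2$-invariant in momentum space, dual parametric space and position space were studied by Brown, Schnetz and Yeats \cite{BSY} and by Doryn \cite{Doryn}. What follows is a variant of the position space count which only needs to be evaluated modulo $q$. We give a full proof.

\subsection{Inverting the edge variables}

\begin{lemma}\label{lem:dual}
Let $P$ be homogeneous of degree $n$ in $n\ge1$ variables, and of degree at most two in each variable. Put $P^*(\beta)=\prod_e\beta_e^2\cdot P(1/\beta_1,\dots,1/\beta_n)$. Then $[P]_q\equiv[P^*]_q$.
\end{lemma}

\begin{proof}
Extend $P$ to a form of multidegree $(2,\dots,2)$ on $(\PP^1)^n$. Let $m$ be the number of $\F$-points where this form is non-zero, and sort these points by the set $S$ of coordinates with $\alpha_e=0$.

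For given $S$, the other coordinates are described by $\beta_e=1/\alpha_e\in\F$. In these $n-|S|$ variables the form is either zero or homogeneous of degree $n-2|S|$. If $S\ne\emptyset$, this degree is less than the number of variables, so the contribution is divisible by $q$. Hence $m\equiv q^n-[P^*]_q$. Exchanging $0$ and $\infty$ gives $m\equiv q^n-[P]_q$.
\end{proof}

\subsection{From edges to vertices}

Give $\F^4$ the coordinates $(x,y,x',y')$ and the split quadratic form $Q=xx'+yy'$, with polar form
\[ B(v,w)=Q(v+w)-Q(v)-Q(w). \]
We will use Witt's theorem that an isometry between subspaces of $(\F^4,Q)$ extends to the whole space. It holds in every characteristic \cite[Theorem 8.3]{EKM}.

\begin{definition}
In the setting of Theorem~\ref{thm:BS}, let $N(G,u)$ be the number of ways to assign a point $X_i=(x_i,y_i,x_i',y_i')\in\F^4$ to each vertex $i$ of $H$ so that
\begin{equation}\label{eq:null}
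 X_{u_3}=0,\qquad y_{u_2}=0,\qquad y'_{u_1}=0,\qquad Q(X_i-X_j)=0\ \text{ for all } ij\in E(H).
\end{equation}
We call $u$ the \textbf{reference vertex}.
\end{definition}

If $H$ has $r+1$ vertices, then it has $2r-1$ edges. So \eqref{eq:null} amounts to $2r-1$ quadratic equations in $4r-2$ variables, and the total degree equals the number of variables. We call such a system \textbf{balanced}. By Theorem~\ref{thm:Ax}, dropping an equation from a balanced system leaves a number of solutions divisible by $q$.

\begin{proposition}\label{prop:null}
We have $\cq(G)\equiv N(G,u)$.
\end{proposition}

\begin{proof}
Let $L(\beta)$ be the Laplacian of $H$ with edge weights $\beta_e$ and with the row and column of $u_3$ removed. Let $L'(\beta)$ be obtained by also removing row $u_1$ and column $u_2$. By the all-minors matrix-tree theorem \cite{Chaiken},
\[ (\Psi_H\Phi_H)^*=\pm\det L\cdot\det L'. \]
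The product $\Psi_H\Phi_H$ has degree $2r-1$ in $2r-1$ variables, so Lemma~\ref{lem:dual} applies. Therefore $\cq(G)$ is congruent to the number of $\beta$ for which both $L$ and $L'$ are invertible.

A homogeneous linear system has either one solution or a multiple of $q$ solutions. It follows that
\[ \cq(G)\equiv\#\{(\beta,x,y):\ L(\beta)x=0,\ L'(\beta)y=0\}, \]
where we regard $x,y$ as functions on vertices with $x_{u_3}=y_{u_3}=y_{u_2}=0$.

For fixed $(x,y)$ this is a square linear system in $\beta$, so it has as many solutions as its transpose. The unknowns of the transpose are functions $x',y'$ with $x'_{u_3}=y'_{u_3}=y'_{u_1}=0$. Its equation for the edge $ij$ is
\[ (x_i-x_j)(x'_i-x'_j)+(y_i-y_j)(y'_i-y'_j)=0. \]
These are the conditions \eqref{eq:null}.
\end{proof}

\subsection{Summing over positions}

Two small counts do most of the work. The first is a finite field analogue of taking the leading singularity of a one-loop triangle.

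\begin{lemma}\label{lem:one}
Let $f,g\in\F^4$ with $Q(f)=0$, and let $s,t\in\F$. The number of $w\in\F^4$ with
\[ Q(w)=0,\qquad B(w,f)=s,\qquad B(w,g)=t \]
is congruent to $0$ if $B(f,g)=0$, and to $-1$ otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lead} we may take $s=t=0$. If $f=0$, use Theorem~\ref{thm:Ax}. If $f\neq0$ and $B(f,g)=0$, the solution set is invariant under translation by the line $\F f$. If $B(f,g)\ne0$, then $f$ and $g$ span a hyperbolic plane. Its orthogonal complement is also hyperbolic, and so contains $2q-1$ zeros of $Q$.
\end{proof}

\begin{lemma}\label{lem:rotate}
Let $T$ be a non-empty set of vertices in a graph. Fix the positions of all other vertices inside a subspace on which $Q$ vanishes. Then the number of $(X_i)_{i\in T}$ such that $Q(X_i-X_j)=0$ for every edge $ij$ meeting $T$ is divisible by $q$.
\end{lemma}

\begin{proof}
By Witt's theorem we may assume that the fixed vertices have $x=y=0$. Now fix $(x_i,y_i)$ for $i\in T$ as well. The equations become affine linear in the $(x'_i,y'_i)$. Their homogeneous part has the solution $(x_i',y_i')=(y_i,-x_i)$. This solution is non-zero unless all $x_i,y_i$ vanish, in which case the equations are trivial. Either way, the number of solutions is a multiple of $q$.
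\end{proof}

\subsection{Subdivergences}

The next statement saves us from checking primitivity by hand. In $\phi^4$-theory it is due to Brown, Schnetz and Yeats \cite{BSY}.

\begin{proposition}\label{prop:prim}
Let $G$ be log-divergent with a 3-valent vertex $u$. If $\cq(G)\not\equiv0$ for some $q$, then $G$ is primitive divergent.
\end{proposition}

\begin{proof}
Suppose $G$ is not primitive. Taking a component of an offending subgraph, we find a proper subset $S\subset V$ with $|S|\ge2$ that spans at least $2|S|-2$ edges. Choose $S$ minimal. Then every vertex of $S$ has at least three neighbours in $S$, since otherwise we could remove it. We show that $N(G,u)\equiv0$.

Suppose $u\notin S$, and fix all the $x_i,y_i$. The equations of the edges inside $S$ are linear in $2|S|-2$ independent differences of the $x_i',y_i'$. As in Lemma~\ref{lem:rotate} they have a non-zero solution, so they are linearly dependent. The square system for $(x',y')$ is therefore singular, and has a multiple of $q$ solutions.

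Suppose $u\in S$, so that $u_1,u_2,u_3\in S$. At most $2|T|$ edges meet $T=V\setminus S$. Fix the positions outside $T$ and count the positions on $T$. If there are fewer than $2|T|$ edges, Theorem~\ref{thm:Ax} applies. If there are exactly $2|T|$, Lemma~\ref{lem:lead} lets us move all the fixed positions to $0$, and then Lemma~\ref{lem:rotate} applies.
\end{proof}

\section{Graphs built on hubs}\label{S:hubs}

\subsection{Set-up}

\begin{definition}
A \textbf{hub diagram} of rank $r$ consists of a connected graph $\Gamma$ on the \textbf{hubs} $1,\dots,r+1$, together with $2r-|E(\Gamma)|$ \textbf{marks} $(ab;cd)$. In each mark, $ab$ is an edge of $\Gamma$ and $cd$ is a different pair of distinct hubs. The graph of the diagram is obtained from $\Gamma$ by adding, for each mark,
\begin{itemize}
\item a \textbf{star} if $ab$ and $cd$ share a hub: one new vertex joined to the three hubs involved;
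\item a \textbf{handle} otherwise: two new adjacent vertices, the first joined to $a,b$ and the second joined to $c,d$.
\end{itemize}
We require at least one star.
\end{definition}

A star adds one vertex and three edges, and a handle adds two vertices and five edges. Hence the graph of a hub diagram is log-divergent.

Let $\Lambda\subset\F^{r+1}$ be the $r$-dimensional space spanned by the differences $e_a-e_b$. For a quadratic form $A$ on $\Lambda$, write $A(v,w)$ for its polar form. The diagram imposes $2r$ linear \textbf{conditions} on $A$:
\begin{equation}\label{eq:conditions}
A(e_b-e_a)=0\ \text{ for each edge } ab,\qquad A(e_b-e_a,\,e_d-e_c)=0\ \text{ for each mark }(ab;cd).
\end{equation}
When $r=3$ the quadratic forms make up a space of dimension $6$, so independent conditions leave only $A=0$. When $r=4$ the dimension is $10$, so independent conditions leave a pencil of quadrics in $\PP^3$.

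\begin{theorem}\label{thm:pencil}
Let $G$ be the graph of a hub diagram of rank $r\in\{3,4\}$.
\begin{enumerate}
\item If the conditions \eqref{eq:conditions} are linearly dependent over $\F_q$, then $\cq(G)\equiv0$.
\item If they are independent and $r=3$, then $\cq(G)\equiv-1$.
\item If they are independent and $r=4$, then $\cq(G)\equiv|C(\F_q)|-1$, where $C\subset\PP^3$ is the base locus of the pencil.
\end{enumerate}
\end{theorem}

The proof takes up the rest of this section. Choose a star, write its mark as $(ab;ac)$, and take its new vertex as the reference vertex $u$, with $(u_1,u_2,u_3)=(b,c,a)$. Put
\[ f=e_b-e_a,\qquad g=e_c-e_a,\qquad t=\operatorname{span}(f,g). \]
Let $\cN$ be the space of forms satisfying all the conditions except possibly $A(f,g)=0$. Note that $A(f)=0$ for every $A\in\cN$.

\subsection{Removing the stars and handles}

The positions of the hubs, up to translation, are the same thing as four linear forms $x,y,x',y'$ on $\Lambda$.

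\begin{lemma}\label{lem:remove}
We have
\[ \cq(G)\equiv\#\{(x,y,x',y')\in(\Lambda^*)^4:\ y(g)=0,\ y'(f)=0,\ xx'+yy'\in\cN\}. \]
\end{lemma}

\begin{proof}
Start from $N(G,u)$ and sum over the new vertices one at a time. Suppose $v$ is joined to $i,j,k$, where $ij$ is an edge of $\Gamma$. Put $w=X_v-X_i$. Given the equation $Q(X_j-X_i)=0$, the three equations at $v$ read
\[ Q(w)=0,\qquad B(w,X_j-X_i)=0,\qquad B(w,X_k-X_i)=Q(X_k-X_i). \]
By Lemma~\ref{lem:one}, the sum over $X_v$ is congruent to $\delta-1$, where $\delta$ is the indicator function of the equation
\begin{equation}\label{eq:new}
B(X_j-X_i,\,X_k-X_i)=0.
\end{equation}
Replacing $v$ and its three equations by \eqref{eq:new} gives a new balanced system. The term $\delta$ counts its solutions. The term $-1$ counts, up to sign, the solutions with \eqref{eq:new} dropped, and so contributes a multiple of $q$. Thus the replacement preserves the count modulo $q$. This deals with all the stars other than $u$.

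For a handle with mark $(ij;lm)$, first remove the vertex joined to $i,j$ in the same way, with $k$ the second new vertex. The remaining equations at $k$ are \eqref{eq:new} and $Q(X_k-X_l)=Q(X_k-X_m)=0$. In terms of $w=X_k-X_l$, they say that $Q(w)=0$ and prescribe $B(w,X_j-X_i)$ and $B(w,X_m-X_l)$. So the same argument replaces them by $B(X_j-X_i,X_m-X_l)=0$.

What is left are the conditions defining $\cN$, applied to the form $xx'+yy'$, together with the two linear conditions in \eqref{eq:null}.
\end{proof}

\subsection{Subspaces on quadrics}

For a form $A$, let $n(A)$ be the number of subspaces $U$ with $\Lambda=U\oplus t$ on which $A$ vanishes.

\begin{lemma}\label{lem:subspaces}
If the $2r-1$ conditions defining $\cN$ are dependent, then $\cq(G)\equiv0$. In all cases,
\[ \cq(G)\equiv\sum_{[A]\in\PP(\cN)}n(A). \]
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:remove}, fix $(x,y)$ with $y(g)=0$. The solutions $(x',y')$ form a vector space, so we need only count the pairs $(x,y)$ for which this space is zero.

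If $x,y$ are dependent, then the map $(x',y')\mapsto xx'+yy'$ has a kernel of dimension at least $r$, and there is a non-zero solution. So let $x,y$ be independent, with common kernel $U$. Then the kernel of the map is spanned by $(y,-x)$, and its image consists of the forms vanishing on $U$. If $x(f)=0$, then $(y,-x)$ is a non-zero solution. If $x(f)\ne0$, then each form vanishing on $U$ has exactly one preimage with $y'(f)=0$. Call $U$ \emph{free} if no non-zero member of $\cN$ vanishes on it. We have shown that the pairs to be counted are the bases $(x,y)$ of the annihilator of a free subspace $U$ with $x(f)\ne0$ and $y(g)=0$.

If $U\cap t=0$, such a basis is determined by the three non-zero values $x(f),x(g),y(f)$. There are $(q-1)^3\equiv-1$ of them. If $U\cap t\neq0$, there are either $0$ or $q^2-q$ choices for $x$. The number of choices for $y$ is then $q-1$ or $q^2-q$, independently of $x$, so the contribution is divisible by $q$. Therefore
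\[ \cq(G)\equiv-\#\{\text{free complements } U \text{ of } t\}. \]

If the conditions defining $\cN$ are dependent, then
\[ \dim\cN>\binom{r+1}{2}-(2r-1)=\binom{r-1}{2}, \]
which is the dimension of the space of quadratic forms on $U$. So no $U$ is free, and $\cq(G)\equiv0$.

In general $t$ has $q^{2(r-2)}\equiv0$ complements, so $\cq(G)$ is congruent to the number of complements that are not free. For each of these, the members of $\PP(\cN)$ vanishing on it form a non-empty projective space, whose size is $1$ modulo $q$. This gives the formula.
\end{proof}

For $r=4$ the subspaces $U$ are lines in $\PP^3$, and we need to know how many lie on a quadric.

\begin{lemma}\label{lem:lines}
To each quadric surface over $\F$ we can assign $\lambda\in\{0,1,2\}$ with the following properties. Its number of points is $1+\lambda q$ modulo $q^2$. Its number of lines, and its number of lines through any one of its points, are both $\lambda$ modulo $q$.
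\end{lemma}

\begin{proof}
In every characteristic there are six types of quadric in $\PP^3$ \cite[Chapter 15]{Hir}. The following table lists their $\F$-rational points and lines.
\[
\begin{array}{l|c|c|c|c}
\text{type}&\text{points}&\text{lines}&\text{lines through a point}&\lambda\\\hline
\text{hyperbolic}&(q+1)^2&2q+2&2&2\\
\text{elliptic}&q^2+1&0&0&0\\
\text{cone}&q^2+q+1&q+1&1\text{ or }q+1&1\\
\text{two planes}&2q^2+q+1&2q^2+2q+1&q+1\text{ or }2q+1&1\\
\text{two conjugate planes}&q+1&1&1&1\\
\text{double plane}&q^2+q+1&q^2+q+1&q+1&1
\end{array}
\]
\end{proof}

\subsection{Completing the computation}

\begin{proof}[Proof of Theorem~\ref{thm:pencil}]
By Lemma~\ref{lem:subspaces} we may assume that the conditions defining $\cN$ are independent. For $0\neq A\in\cN$, let $m(A)$ be the number of zeros of $A$ on the line $\PP(t)$. Since $A(f)=0$, we have $m(A)=2$ if $A(f,g)\ne0$, and $m(A)\in\{1,q+1\}$ if $A(f,g)=0$.

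Let $r=3$. Then $\PP(\cN)$ is a single conic $A$. Its number of points is $1$ modulo $q$ by Theorem~\ref{thm:Ax}, so $n(A)\equiv1-m(A)$. This is $-1$ if the last condition $A(f,g)=0$ is independent of the others, and $0$ otherwise.

Let $r=4$, so that $\PP(\cN)$ is a net of quadrics. We claim that
\[ n(A)\equiv\lambda(A)\,(1-m(A)). \]
If $\PP(t)$ does not lie on $A$, this follows from Lemma~\ref{lem:lines} by discarding the lines through each of the $m(A)$ intersection points. If $\PP(t)$ lies on $A$, the number of lines on $A$ meeting it is congruent to $1+(q+1)(\lambda-1)\equiv\lambda$, so both sides vanish. Hence
\begin{equation}\label{eq:net}
\cq(G)\equiv-\sum_{[A]\in\PP(\cN),\ A(f,g)\neq0}\lambda(A).
\end{equation}
If the last condition depends on the others, this sum is empty. Otherwise it is the sum over the net minus the sum over the pencil. We find both by counting pairs consisting of a quadric and a point on it, modulo $q^2$.

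Each point of $\PP^3$ lies on $q+1$ or $q^2+q+1$ members of the net. So
\[ 1+q+q\sum_{\text{net}}\lambda\equiv(1+q)^2\pmod{q^2}, \]
which gives $\sum_{\text{net}}\lambda\equiv1$. Each point of $C$ lies on $q+1$ members of the pencil, and every other point lies on one. So
\[ 1+q+q\sum_{\text{pencil}}\lambda\equiv1+q+q\,|C(\F)|\pmod{q^2}, \]
which gives $\sum_{\text{pencil}}\lambda\equiv|C(\F)|$. Substituting into \eqref{eq:net} finishes the proof.
\end{proof}

\section{Gluing along a triangle}\label{S:glue}

\begin{definition}
A graph is \textbf{glueable} if it is log-divergent and has a triangle $abc$ together with a 3-valent vertex outside that triangle. Given two glueable graphs with such triangles, let $G_1\glue G_2$ be obtained by identifying the triangles, keeping one copy of each of $ab$ and $ac$, and deleting $bc$.
\end{definition}

The result is simple and log-divergent, with loop order $\ell(G_1)+\ell(G_2)-2$.

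\begin{theorem}\label{thm:glue}
For glueable $G_1$ and $G_2$, and every prime power $q$,
\[ \cq(G_1\glue G_2)\equiv-\cq(G_1)\,\cq(G_2). \]
\end{theorem}

\begin{proof}
Take as reference vertex a 3-valent vertex $u$ of $G_1$ outside the triangle. Let $T$ be the set of vertices of $G_2$ outside the triangle. Fix the positions of all the vertices of $G_1-u$, subject to their equations, and put $v=X_b-X_a$ and $w=X_c-X_a$. Thus $Q(v)=Q(w)=0$. By translation invariance, the number of ways to position $T$ is a function $M(v,w)$.

If $B(v,w)=0$, then $M(v,w)\equiv0$ by Lemma~\ref{lem:rotate}.

Suppose $B(v,w)\ne0$. Rescaling $x'$ and $y'$ by the same non-zero constant rescales $Q$ and preserves the equations, so we may assume $B(v,w)=1$. By Witt's theorem all such pairs are related by isometries. So $M(v,w)$ equals a constant $\kappa(G_2)$, which depends only on $q$, on $G_2$ and on its labelled triangle.

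Since $Q(X_b-X_c)=-B(v,w)$, we have shown that $M\equiv\kappa(G_2)(1-\delta)$, where $\delta$ is the indicator function of the equation of the deleted edge $bc$. The term $1$ counts a balanced system with an equation dropped, and the term $\delta$ counts $N(G_1,u)$. Therefore
\begin{equation}\label{eq:kappa}
\cq(G_1\glue G_2)\equiv-\kappa(G_2)\,\cq(G_1).
\end{equation}

It remains to identify the constant. Lemma~\ref{lem:one} gives $\kappa(K_4)\equiv-1$. The gluing is symmetric, so we may apply \eqref{eq:kappa} to $K_4\glue G_2$ in both orders. With Example~\ref{ex:K4}, this gives
\[ \kappa(G_2)\equiv\cq(K_4\glue G_2)\equiv\cq(G_2). \qedhere \]
\end{proof}

\section{Completing the counterexamples}\label{S:examples}

We use four hub diagrams, in each of which $\Gamma$ is a tree.
\[
\begin{array}{c|l|l|c}
\text{graph}&\text{edges of }\Gamma&\text{marks}&\text{loops}\\\hline
G_{11}&12,\ 23,\ 34,\ 45&(12;35),\ (23;15),\ (34;13),\ (45;24)&10\\
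G_{17}&13,\ 23,\ 34,\ 45&(13;24),\ (23;35),\ (34;15),\ (45;12)&11\\
W_2&12,\ 23,\ 34&(12;24),\ (23;14),\ (34;13)&7\\
W_3&12,\ 23,\ 34,\ 45&(12;25),\ (23;35),\ (34;13),\ (45;14)&8
\end{array}
\]
Take as a basis of $\Lambda$ the vectors $e_b-e_a$ for the edges $ab$ with $a<b$, in the order listed. Let $z_1,\dots,z_r$ be the coordinates. The edge conditions say that $A=\sum_{i<j}a_{ij}z_iz_j$ has no square terms, so only the marks remain to be imposed.

\subsection{Two elliptic curves}

Consider the projective plane curves
\[ E_{11}:\ y^2+y=x^3-x^2,\qquad E_{17}:\ y^2+xy-y=x^3-x^2, \]
of discriminants $-11$ and $17$.

\begin{proposition}\label{prop:curves}
For every prime power $q$,
\[ \cq(G_{11})\equiv|E_{11}(\F_q)|-1\qquad\text{and}\qquad\cq(G_{17})\equiv|E_{17}(\F_q)|-1. \]
\end{proposition}

\begin{proof}
For $G_{11}$ the marks give
\[ a_{13}+a_{14}=a_{12}+a_{23}+a_{24}=a_{13}+a_{23}=a_{24}+a_{34}=0. \]
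Over any field these equations determine $A$ from $a_{23}$ and $a_{24}$, so they are independent. The pencil is spanned by
\[ z_1(z_4-z_2-z_3)+z_2z_3\qquad\text{and}\qquad -z_1z_2+z_4(z_2-z_3). \]
For $G_{17}$ the marks give
\[ a_{12}+a_{13}=a_{23}+a_{24}=a_{13}+a_{34}=a_{14}-a_{24}=0. \]
These determine $A$ from $a_{13}$ and $a_{24}$, and the pencil is spanned by
\[ z_1(z_3-z_2)-z_3z_4\qquad\text{and}\qquad z_1z_4+z_2(z_4-z_3). \]

In both cases the two quadrics have the form $z_1l_1+m_1$ and $z_1l_2+m_2$, with $l_i,m_i$ forms in $z_2,z_3,z_4$. The linear forms $l_1,l_2$ have a single common zero $P$ in the plane, namely $(0:1:1)$ in the first case and $(1:1:0)$ in the second. In both cases $m_2(P)=-1$. So projection from $(1:0:0:0)$ is a bijection from the other points of $C$ to the points other than $P$ of the cubic $l_1m_2-l_2m_1=0$. Since $P$ lies on this cubic, $C$ and the cubic have equally many points.

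For $G_{11}$, the substitution $(x,y,z)=(-z_3,\ z_4-z_2,\ z_2-z_3)$ gives
\[ l_1m_2-l_2m_1=y^2z+yz^2-x^3+x^2z. \]
For $G_{17}$, the substitution $(x,y,z)=(-z_4,\ z_2,\ z_3-z_4)$ gives
\[ l_1m_2-l_2m_1=y^2z+xyz-yz^2-x^3+x^2z. \]
Both substitutions are invertible over $\mathbb Z$. Now apply Theorem~\ref{thm:pencil}.
\end{proof}

Computer searches have found elliptic curves as $c_2$-invariants of graphs outside $\phi^4$-theory before \cite{BS13,Sch21}. What we need here is that the identification holds over every finite field, and that the two curves are supersingular at $2$ and at $3$ respectively.

A direct count gives $|E_{11}(\F_2)|=5$. So Frobenius at $2$ has eigenvalues $-1\pm i$, and
\begin{equation}\label{eq:at2}
c_2^{(2^s)}(G_{11})\equiv-(-1+i)^s-(-1-i)^s\pmod{2^s}.
\end{equation}
This residue is $0$ for $s=1,2$ and is $4$ for $s=3$. In general it is non-zero exactly when $s\ge3$ and $s\not\equiv2\pmod4$.

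Similarly $|E_{17}(\F_3)|=4$. So Frobenius at $3$ has eigenvalues $\pm\sqrt{-3}$, and
\begin{equation}\label{eq:at3}
c_2^{(3^s)}(G_{17})\equiv-(\sqrt{-3})^s-(-\sqrt{-3})^s\pmod{3^s}.
\end{equation}
This residue is non-zero exactly when $s$ is even, and it is $6$ for $s=2$.

\subsection{Switching off one characteristic}

Let $\chi(q)$ be $1$, $-1$ or $0$ according as $q$ is $1$, $2$ or $0$ modulo $3$. The graphs $W_2$ and $W_3$ belong to $\phi^4$-theory, and their $c_2$-invariants are two of the quasi-constant sequences of \cite{BS13}.

\begin{proposition}\label{prop:switch}
We have $\cq(W_2)\equiv-1$ for odd $q$ and $\cq(W_2)\equiv0$ for even $q$. For all $q$ we have $\cq(W_3)\equiv-\chi(q)$.
\end{proposition}

\begin{proof}
For $W_2$ the marks give $a_{12}+a_{13}=a_{12}+a_{23}=a_{13}+a_{23}=0$. This system has determinant $\pm2$, and Theorem~\ref{thm:pencil} gives the claim.

For $W_3$ the marks give
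\[ a_{12}+a_{13}+a_{14}=a_{23}+a_{24}=a_{13}+a_{23}=a_{14}+a_{24}+a_{34}=0. \]
These determine $A$ from $a_{14}$ and $a_{23}$ over any field. The pencil is spanned by
\[ (z_1-z_2)(z_4-z_3)\qquad\text{and}\qquad z_1z_4-z_1z_2-z_3z_4. \]
Thus $C$ is a union of two plane conics, each with $1$ point modulo $q$. They meet where $z_1=z_2$, $z_3=z_4$ and $z_1^2-z_1z_4+z_4^2=0$, which gives $1+\chi(q)$ points. Hence $|C(\F_q)|\equiv1-\chi(q)$.
\end{proof}

\subsection{The main theorem}

All four graphs are glueable, since a star forms a triangle with its marked edge and each graph has further 3-valent vertices.

We will also need to glue repeatedly. If $G$ is glueable and $W$ is one of $W_2$, $W_3$, $K_4$, then $G\glue W$ is glueable. Indeed, the chosen 3-valent vertex of $G$ survives, and so does a triangle of $W$. For $W_2$ and $W_3$, glue along the triangle on the edge $12$ and keep the one on the edge $34$. For $K_4$, keep the triangle formed by $a$, $b$ and the fourth vertex.

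\begin{theorem}\label{thm:main}
Conjecture~\ref{conj} is false, even for primitive divergent graphs of equal loop order.
\begin{enumerate}
\item For every $\ell\ge15$ there are primitive divergent graphs $G,G'$ with $\ell$ loops whose $c_2$-invariants agree at every prime, at every odd prime power and at $q=4$, but
\[ c_2^{(8)}(G)\equiv4,\qquad c_2^{(8)}(G')\equiv0\pmod 8. \]
\item For every $\ell\ge23$ there are primitive divergent graphs $G,G'$ with $\ell$ loops whose $c_2$-invariants agree at every prime and at every prime power not divisible by $3$, but
\[ c_2^{(9)}(G)\equiv6,\qquad c_2^{(9)}(G')\equiv0\pmod 9. \]
\end{enumerate}
\end{theorem}

\begin{proof}
For the first part, take $G=G_{11}$ and $G'=G_{11}\glue W_2$, with $10$ and $15$ loops. By Theorem~\ref{thm:glue} and Proposition~\ref{prop:switch},
\[ \cq(G')\equiv\begin{cases}\cq(G)&\text{if $q$ is odd,}\\0&\text{if $q$ is even.}\end{cases} \]
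By \eqref{eq:at2}, the $c_2$-invariant of $G$ vanishes at $2$ and at $4$, and equals $4$ at $8$.

For the second part, take $G=G_{17}$ and $G'=(G_{17}\glue W_3)\glue W_3$, with $11$ and $23$ loops. Then $\cq(G')\equiv\chi(q)^2\,\cq(G)$. By \eqref{eq:at3}, the $c_2$-invariant of $G$ vanishes at $3$ and equals $6$ at $9$.

Gluing with $K_4$ raises the loop order by one and preserves the $c_2$-invariant. We can therefore bring both graphs of each pair to any of the stated loop orders.

Finally, $|E_{11}(\F_3)|=5$ and $|E_{17}(\F_2)|=4$. So all the graphs in the first part have non-zero $c_2$-invariant at $3$, and all those in the second part have non-zero $c_2$-invariant at $2$. They are primitive divergent by Proposition~\ref{prop:prim}.
\end{proof}

\begin{example}
Here is the smallest pair in full. The graph $G_{11}$ has vertices $1,\dots,11$ and the 20 edges
\begin{gather*}
(1,2),\ (2,3),\ (3,4),\ (4,5),\ (1,6),\ (3,6),\ (4,6),\ (2,7),\ (4,7),\ (5,7),\\
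(1,8),\ (2,8),\ (8,9),\ (3,9),\ (5,9),\ (2,10),\ (3,10),\ (10,11),\ (1,11),\ (5,11).
\end{gather*}
To obtain $G_{11}\glue W_2$, delete the edge $(4,6)$ and add vertices $12,\dots,16$ with the 11 edges
\begin{gather*}
(4,12),\ (12,13),\ (6,13),\ (3,14),\ (12,14),\ (13,14),\\
(4,15),\ (12,15),\ (15,16),\ (3,16),\ (13,16).
\end{gather*}
The $c_2$-invariants of these two graphs differ exactly at $q=2^s$ with $s\ge3$ and $s\not\equiv2\pmod4$. In particular, even the primes together with their squares do not determine the $c_2$-invariant.
\end{example}

\section{Conclusion}\label{S:conclusion}

\subsection{Further directions}

Theorem~\ref{thm:main} settles the conjecture as it was stated, and shows that the congruence modulo $p$ of Esipova and Yeats cannot be strengthened to one modulo $q$. Two questions are left open.

The first is whether the conjecture holds within $\phi^4$-theory. The graphs $G_{11}$ and $G_{17}$ both have vertices of valence at least five, so we have not answered this. For the same reason, our examples say nothing against the completion conjecture. No elliptic curve appears in the $\phi^4$ tables of \cite{BS13,Sch21}, and it is possible that the conjecture survives there. Any proof will have to use the bound on the valence.

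The second is whether the conjecture fails at every prime, or at least at infinitely many. Our method gives a failure at $p$ from two glueable graphs: one whose $c_2$-invariant vanishes at $p$ but not at some power of $p$, and one whose $c_2$-invariant is $0$ in characteristic $p$ and $-1$ at all other primes. We have constructed both only for $p=2$ and $p=3$.

\subsection{Closing remarks}

Passing to primes is what made the $c_2$-invariant accessible to combinatorics. Our examples show that this step has a cost. At a supersingular prime, the first information about the geometry appears only over a larger field, and a small change to the graph can erase it without disturbing the value at any prime. For general primitive divergent graphs, identities between $c_2$-invariants at prime powers therefore need proofs of their own.

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, Zeroes of polynomials over finite fields, \emph{Amer. J. Math.} 86 (1964), 255--261.

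\bibitem{BEK} S. Bloch, H. Esnault and D. Kreimer, On motives associated to graph polynomials, \emph{Comm. Math. Phys.} 267 (2006), 181--225.

\bibitem{BS12} F. Brown and O. Schnetz, A K3 in $\phi^4$, \emph{Duke Math. J.} 161 (2012), 1817--1862.

\bibitem{BS13} F. Brown and O. Schnetz, Modular forms in quantum field theory, \emph{Commun. Number Theory Phys.} 7 (2013), 293--325.

\bibitem{BSY} F. Brown, O. Schnetz and K. Yeats, Properties of $c_2$ invariants of Feynman graphs, \emph{Adv. Theor. Math. Phys.} 18 (2014), 323--362.

\bibitem{Chaiken} S. Chaiken, A combinatorial proof of the all minors matrix tree theorem, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

\bibitem{Doryn} D. Doryn, The $c_2$ invariant is invariant, arXiv:1312.7271.

\bibitem{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The Algebraic and Geometric Theory of Quadratic Forms}, American Mathematical Society, 2008.

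\bibitem{EY} M. S. Esipova and K. Yeats, A result on the $c_2$ invariant for powers of primes, arXiv:2206.06835.

\bibitem{Hir} J. W. P. Hirschfeld, \emph{Finite Projective Spaces of Three Dimensions}, Oxford University Press, 1985.

\bibitem{Hu} S. S. Hu, \emph{A Combinatorial Tale of Two Scattering Amplitudes: See Two Bijections}, Master's thesis, University of Waterloo, 2021, arXiv:2206.04749.

\bibitem{HY} S. Hu and K. Yeats, Completing the $c_2$ completion conjecture for $p=2$, arXiv:2206.07223.

\bibitem{Katz} N. M. Katz, On a theorem of Ax, \emph{Amer. J. Math.} 93 (1971), 485--499.

\bibitem{Pa} E. Panzer, Point counts, diagonal coefficients, and Ap\'ery limits, talk on joint work with F. Brown, Mainz Institute for Theoretical Physics, 27 March 2025.

\bibitem{PY} E. Panzer and K. Yeats, Feynman symmetries of the Martin and $c_2$ invariants of regular graphs, \emph{Comb. Theory} 5 (2025), arXiv:2304.05299.

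\bibitem{Sch11} O. Schnetz, Quantum field theory over $\F_q$, \emph{Electron. J. Combin.} 18 (2011), P102.

\bibitem{Sch21} O. Schnetz, Geometries in perturbative quantum field theory, \emph{Commun. Number Theory Phys.} 15 (2021), 743--791.

\end{thebibliography}

\end{document}
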